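# Jumps, Detours and the Exact Height of the Tower of a Strategy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every bounded innocent strategy in Coquand and Hyland-Ong game semantics, we determine exactly the height of the tower of exponentials that measures its longest interaction with an opponent of size $N$. This height, the *detour level*, is read off the pointers of the strategy's views and is computable in polynomial time. The known bounds are attained by some strategies; the height we find is attained by every strategy. The detour level never exceeds the backtracking level, and it can be $2$ when the backtracking level and the arena depth are both arbitrarily large. We deduce exact tower heights for normal forms in the simply typed lambda calculus, and a new bound on the Herbrand disjunctions of first-order proofs with arbitrary cuts.

## 1 Introduction

A building code says how tall a building may be. It does not say how tall it is. The classical bounds on normalization and cut-elimination [2, 9, 11, 12] are building codes: they inspect the types or the cut-formulas, and authorize a tower of exponentials of a certain height. The owner of one particular program would like to know something else. Given *this* program, how tall is the tower it will produce in the worst possible context?

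We answer this question for the dialogues of game semantics.

### 1.1 Arena Depth and Backtracking Level

In the games of Coquand [7] and of Hyland and Ong [10], a proof or a program is a strategy and a computation is a debate between two strategies. Clairambault [5, 6] determined the worst case over all pairs of bounded strategies. It is a tower whose height is, up to an additive constant, the depth of the arena.

Aschieri [1] looked inside the strategies. Using the *backtracking level* of Berardi and de'Liguoro [3], he proved that a strategy of level $b$ confines all its debates to a tower of $b$ exponentials, however complicated the adversary. His Fundamental Thesis is that this level is what really governs the length of debates. He also observed that the level may exceed the arena depth, and corrected for this by inserting dummy moves.

These results are upper bounds, sharp for suitably chosen strategies. They leave open the true height for a given strategy, and even whether a given strategy has a well-defined height.

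### 1.2 The Detour Level as Complexity Measure

Put $2_0(x)=x$ and $2_{i+1}(x)=2^{2_i(x)}$. Let $F_\sigma(N)$ be the largest number of moves that $\sigma$ can make against a visible Opponent whose views contain at most $N$ Player moves. We define a number $h(\sigma)$ from the pointers in the views of $\sigma$, and prove the following.

**Main Theorem.** *Let $\sigma$ be a bounded innocent strategy and $h=h(\sigma)$. If $h=0$, then $F_\sigma$ is bounded by a polynomial. If $h\ge1$, there are $\varepsilon,C>0$ such that, for all large $N$,*
$$2_h(\varepsilon N)\ \le\ F_\sigma(N)\ \le\ 2_h(N^C).$$
*For a finite strategy, $h$ is computable in polynomial time.*

So there are no intermediate growth rates, and no other measure of $\sigma$ can give a lower tower. The proof also explains where towers come from. Opponent gains exponentials exactly when it can use the strategy to talk to itself, passing control back and forth between two continuations of one of its own views. Each further passage is worth one exponential.

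The thesis of [1] is thus right that the geometry of pointers decides the height, but the backtracking level is not the deciding quantity. We exhibit strategies of arbitrarily high backtracking level and arena depth that are all outlasted by one strategy of level $3$.

### 1.3 Content of the Paper

Section 2 encodes plays as runs, and Section 3 defines the detour level. Section 4 outlines the proof. Sections 5 and 6 prove the upper and the lower bound, and Section 7 combines them. Section 8 treats lambda terms and first-order proofs, two applications that [1] announced and postponed.

## 2 Games, View Trees and Runs

We use the definitions of [1]. A *play* is an alternating sequence of moves, started by Opponent, in which every later move points to an earlier move that enables it. The *view* of a player is read backwards: from one of his own moves, step to the preceding move; from an adversary's move, follow the pointer. A play is *visible* if every move points into the view of its player. A strategy is *bounded* if its views have bounded length.

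**Definition 1 (Pointer Trees, View Trees).** A *pointer tree* is a rooted tree $V$ of finite height, possibly infinitely branching, in which each node $n$ other than the root $*$ has a distinguished proper ancestor $\mathrm{ptr}(n)$. We write $a\prec c$ if $a$ is a proper ancestor of $c$. We denote by $k$ the height of $V$, and by $r$ the largest number of nodes on one branch that point to $*$.

The *view tree* $V(\sigma)$ of a bounded visible Player strategy consists of the Player-views of its visible plays, ordered by prefix, with the empty view as root. The last move of a view $n$ points to an Opponent move, and $\mathrm{ptr}(n)$ is the prefix of $n$ ending just before that move.

We call $\sigma$ *innocent* if it contains every even-length visible play whose Player-views, taken after Player moves, all lie in $V(\sigma)$. The strategies of lambda terms and of expansion trees are of this kind.

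Formally, $F_\sigma(N)$ is the largest number of Player moves in a visible play of $\sigma$ whose Opponent-views contain at most $N$ Player moves. This covers all interactions with Opponent strategies bounded by $2N-1$. Conversely, each such play is an interaction with a strategy bounded by $2N+1$, namely the set of its odd prefixes.

Write a play as $\bullet_0\circ_1\bullet_1\circ_2\cdots\circ_L$, with Player's moves in white. Let $n_t$ be the Player-view at $\circ_t$. Let $\circ_t$ point to $\bullet_{\mathsf o(t)}$ and let $\bullet_{t-1}$ point to $\circ_{\mathsf p(t)}$, with $\mathsf p(1)=0$. Then $\mathsf o(t)$ and $\mathsf p(t)$ index the previous Player move in the Opponent-view and in the Player-view respectively.

**Definition 2 (Runs).** Consider nodes $n_0=*,n_1,\dots,n_L$ of a pointer tree and numbers $\mathsf o(t),\mathsf p(t)<t$ for $1\le t\le L$. We call $0,\dots,L$ *times*.

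- We write $s\sqsubseteq t$ if $s$ is one of $t,\mathsf o(t),\mathsf o(\mathsf o(t)),\dots,0$. The *depth* $|t|$ is the number of positive such $s$.
- The *chain* of $t$ is $\{t,\mathsf p(t),\mathsf p(\mathsf p(t)),\dots,0\}$. For each $x\ge1$ in this chain, $t$ *binds* the node $n_{\mathsf p(x)}$ to the time $x-1$, written $\rho_t(n_{\mathsf p(x)})=x-1$.

These data form a *run* of length $L$ if, for all $t\ge1$:

- **(R1)** $n_{\mathsf p(t)}\prec n_t$;
- **(R2)** $\mathsf p(t)\sqsubseteq t-1$, and $\mathsf p(t)\ge1$ when $t\ge2$;
- **(R3)** $t$ binds $\mathrm{ptr}(n_t)$ to $\mathsf o(t)$.

The depth of the run is the largest $|t|$. The run is *full* if each $n_t$ is a child of $n_{\mathsf p(t)}$.

Conditions (R2) and (R3) are visibility for the two players. Visible plays of $\sigma$ therefore give full runs in $V(\sigma)$. If $\sigma$ is innocent, every full run comes from a play, and $F_\sigma(N)$ is the greatest length of a full run of depth at most $N$.

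We shall use the following facts without comment.

- If $x\ne t$ lies in the chain of $t$, then $x\sqsubseteq\rho_t(n_x)$, the next element of the chain is $\rho_t(n_x)+1$, and $x$ and $t$ bind the nodes $\prec n_x$ alike.
- The map $\rho_t$ is strictly increasing, and $\rho_t(*)=0$.
- A full run with last time $t\ge1$ can be continued by *calling* any positive $c\sqsubseteq t$: put $\mathsf p(t+1)=c$, take any child of $n_c$ as $n_{t+1}$, and determine $\mathsf o(t+1)$ by (R3).

## 3 The Detour Level

Suppose that Opponent answers the move $c$, and that Player later points over $c$ to an earlier node $a$. Control has then passed from one Opponent-view to another. We ask whether it can come back, whether it can then leave again, and so on.

**Definition 3 (Jumps, Paths).** Let $j\Rightarrow_{-1}c$ mean $j\succeq c$. For $d\ge0$:

- There is a *$d$-jump* $c\to_d a$ if some node $j$, called a *witness*, satisfies
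$$a\prec c\prec j,\qquad \mathrm{ptr}(j)=a,\qquad j\Rightarrow_{d-1}c .$$
- A *$d$-path* is a sequence of zero or more consecutive steps, each of which is a $d$-jump or a *pointer step* from a node $c$ to $\mathrm{ptr}(c)$. We write $j\Rightarrow_d c$ if a $d$-path leads from $j$ to $c$.

**Definition 4 (Detours, Detour Level).** A *$d$-detour* is a $d$-path that leads from a node $j$ to $\mathrm{ptr}(j)\ne *$ and contains a jump. The *detour level* $h(V)$ is the least $d\ge0$ for which $V$ has no $d$-detour. We put $h(\sigma)=h(V(\sigma))$.

Every step moves towards the root, so a detour begins with a jump.

**Proposition 5 (Computing the Level).** *Every $(d+1)$-jump is a $d$-jump, and $h(V)\le k$. If $V$ is finite, $h(V)$ can be computed with $O(|V|k^2)$ operations.*

*Proof.* The first claim follows by induction on $d$. If $j$ witnesses $c\to_d a$ with $d\ge1$, the path from $j$ to $c$ begins with a jump, because $\mathrm{ptr}(j)\prec c$. By induction, $c$ has a descendant at distance at least $d+1$. Hence $h(V)\le k$.

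Let $w(c,a)$ be the largest $d$ with $c\to_d a$, or $-1$ if there is none. Let $W(j,c)\le\infty$ be the supremum of the $d$ with $j\Rightarrow_d c$. Put $w'(j,b)=\infty$ if $b=\mathrm{ptr}(j)$, and $w'(j,b)=w(j,b)$ otherwise. With $\max\emptyset=-1$, we have $W(c,c)=\infty$ and
$$W(j,c)=\max_{c\preceq b\prec j}\min\{w'(j,b),W(b,c)\},\qquad w(c,a)=\max_{j\succ c,\ \mathrm{ptr}(j)=a}\big(1+W(j,c)\big).$$
Evaluate these with $c$ moving towards the root and, for each $c$, with $j$ moving away from it. There are $O(|V|k)$ pairs, each costing $O(k)$. Finally,
$$h(V)=1+\max\{\min\{w(j,b),W(b,\mathrm{ptr}\,j)\}\ :\ *\ne\mathrm{ptr}(j)\preceq b\prec j\}.\qquad\blacksquare$$

**Example 6.** Take one branch $1\prec2\prec3\prec4\prec5$ whose nodes point to $*,1,1,2,3$ respectively. Node $5$ witnesses $4\to_0 3$. Hence $4$ witnesses $3\to_1 2$, and $3$ witnesses $2\to_2 1$. This last jump is a $2$-detour and there is no $3$-jump, so $h=3$. The backtracking level is also $3$.

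**Example 7.** For $m\ge3$, let $\sigma_m$ have the single branch $a_1\,b_1\,c_1\,a_2\,b_2\,c_2\cdots a_m\,b_m\,c_m$, where
$$\mathrm{ptr}(a_i)=\mathrm{ptr}(b_1)=*,\qquad \mathrm{ptr}(b_{i+1})=b_i,\qquad \mathrm{ptr}(c_i)=a_i .$$
Its arena has depth at least $2m$. Each of the edges from $b_2,c_2,b_3,\dots,b_m$ is still uncrossed when the next edge in the list $b_2,c_2,\dots,b_m,c_m$ crosses it. These edges form an inactivation chain in the sense of [1, 3], so the backtracking level is at least $2m-2$.

The only jumps with a target other than $*$ are $b_i\to a_i$, $c_i\to b_i$ and $a_{i+1}\to b_i$. No path enters a node $c_i$, so $c_i\to b_i$ is not a $1$-jump. Therefore $b_i\to a_i$ is not a $2$-jump. Detours start at some $b_i$ or $c_i$, so there is no $2$-detour. On the other hand, $b_2\to_1a_2\to_1b_1$ is a detour. Thus $h(\sigma_m)=2$.

## 4 Ideas of the Proof

The upper bound uses the method of Coquand [7] and Aschieri [1]: delete intervals of the play that can never be revisited, and pay one exponential for the deletion. The difficulty is that each round must delete as much as possible. Coquand deletes according to unanswered moves and Aschieri according to backtracking levels, and Example 7 shows that neither criterion is optimal.

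We allow Player to skip nodes of his view, and ask after $d$ rounds that each remaining step be reversible by a $(d-1)$-path. Since paths compose, this condition survives the merging of steps. When no detour is left, Opponent's views can no longer branch, and the run has polynomial length.

The lower bound reverses this process. A detour gives one finite play in which control alternates between two Opponent-views. Opponent can replay pieces of it at will, and so simulate a simple game of links. In that game each additional alternation lets him retrace his steps and do everything twice, which regains one exponential.

## 5 Trimming and the Upper Bound

A *$d$-run* is a run in which $n_t\Rightarrow_{d-1}n_{\mathsf p(t)}$ for all $t\ge1$. Every run is a $0$-run. In this section we fix $d\ge0$ and a $d$-run. By transitivity, $n_t\Rightarrow_{d-1}n_x$ for every $x$ in the chain of $t$.

**Definition 8 (Kept Nodes, Spines).** A time $t\ge1$ *keeps* a node $v$ if it binds $v$, and either $v=\mathrm{ptr}(n_t)$ or $n_t\to_d v$. Let $\kappa(t)$ be the largest time to which $t$ binds a kept node, and put $\mathsf p'(t)=\mathsf p(\kappa(t)+1)$. The *spine* of $t$ is $\{t,\kappa(t),\kappa(\kappa(t)),\dots,0\}$.

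Thus $\mathsf o(t)\le\kappa(t)<t$. The time $\mathsf p'(t)$ lies in the chain of $t$, its node is the last node kept by $t$, and $\mathsf p'(t)\sqsubseteq\kappa(t)$.

**Lemma 9 (Inheritance).** *Suppose that $t$ keeps $v$, that $x\ne t$ is in the chain of $t$, and that $v\prec n_x$. Then $n_x\to_d v$. In particular $x$ keeps $v$, with the same binding.*

*Proof.* There is $j\succeq n_t$ with $\mathrm{ptr}(j)=v$ and $j\Rightarrow_{d-1}n_t$: take $n_t$ itself, or a witness of $n_t\to_d v$. As $n_t\Rightarrow_{d-1}n_x$, this $j$ witnesses $n_x\to_d v$. ∎

**Lemma 10 (Sealed Intervals).** *Let $1\le t\le t'$.*

1. *No $s$ with $\kappa(t)<s<t$ satisfies $s\sqsubseteq t'$.*
2. *If $t'>t$ and $\kappa(t)\le\mathsf o(t')<t$, then $\mathsf o(t')=\kappa(t)$ and $n_t\to_d\mathrm{ptr}(n_{t'})$.*

*Proof.* By induction on $t'$. For $t'=t$, use $\mathsf o(t)\le\kappa(t)$. Let $t'>t$.

For (2), put $s=\mathsf o(t')$. By (R3), the chain of $t'$ contains $s+1\le t$. Let $x$ be its largest element that is at most $t$, and let $y$ be the next one. Then $x>\kappa(t)$ and $x=\mathsf p(y)\sqsubseteq y-1$, where $t\le y-1<t'$. By (1) for $y-1$, we get $x=t$.

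The node $v=\mathrm{ptr}(n_{t'})$ is bound to $s<t$, so $v\prec n_t$. Lemma 9 shows that $n_t\to_d v$ and that $t$ binds $v$ to $s$. Hence $s\le\kappa(t)$.

For (1), we now know that $\mathsf o(t')\le\kappa(t)$ or $\mathsf o(t')\ge t$. The first case is immediate. In the second, apply the induction hypothesis to $\mathsf o(t')$. ∎

**Proposition 11 (Trimming).** *The spine of any time, renumbered and equipped with $n$, $\mathsf o$ and $\mathsf p'$, is a $(d+1)$-run. Its times retain their depths.*

*Proof.* The gaps of the spine are the open intervals $(\kappa(z),z)$ for $z$ in the spine. By Lemma 10(1), if $y$ is in the spine and $x\sqsubseteq y$, then $x$ is in the spine. So the spine is closed under $\mathsf o$ and $\mathsf p'$, and depths are preserved.

The predecessor of $x$ in the spine is $\kappa(x)$. We have $\mathsf p'(x)\sqsubseteq\kappa(x)$, and $\mathsf p'(x)=0$ only if $\kappa(x)=0$. This gives (R2). Since $x$ keeps $n_{\mathsf p'(x)}$, we have (R1) and $n_x\Rightarrow_d n_{\mathsf p'(x)}$.

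For (R3), we show by induction on $x$ that every node $v$ kept by $x$ retains its binding in the new run. For $v=n_{\mathsf p'(x)}$ this holds by construction. Otherwise $v\prec n_{\mathsf p'(x)}$. By Lemma 9, $\mathsf p'(x)$ keeps $v$ with the same binding, and the induction hypothesis applies. In particular, $\mathrm{ptr}(n_x)$ remains bound to $\mathsf o(x)$. ∎

**Proposition 12 (Cost of Trimming).** *If all $(d+1)$-runs of depth at most $N$ have length at most $E$, then all $d$-runs of depth at most $N$ have length less than $(k+1)^E$.*

*Proof.* Let $\omega(t)$ list the distances from the root of the nodes $n_x$, for the positive $x$ in the spine of $t$, in increasing order of $x$. By Proposition 11, it is a word over $\{1,\dots,k\}$ of length at most $E$. There are at most $(k+1)^E$ such words. It suffices to show that $\omega(t-1)$ precedes $\omega(t)$ lexicographically.

Put $s=\kappa(t)$. If $s=t-1$, then $\omega(t)$ extends $\omega(t-1)$. Suppose $s<t-1$, and let $v$ be the node that $t$ binds to $s$. Then $\mathsf p(t)>s$, and $\mathsf p(t)\sqsubseteq t-1$ lies in the spine of $t-1$. So there is a least $x>s$ that lies both in the chain of $t$ and in the spine of $t-1$.

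By Lemma 9, $x$ keeps $v$, so $\kappa(x)\ge s$. If $\kappa(x)>s$, then $\mathsf p'(x)$ would also lie in the chain of $t$ and in the spine of $t-1$, with $s<\mathsf p'(x)<x$. Hence $\kappa(x)=s$.

The two spines therefore agree up to $s$, and continue with $x$ and $t$ respectively. Since $n_x\prec n_t$, the claim follows. ∎

**Proposition 13 (Runs without Detours).** *If $V$ has no $d$-detour, every $d$-run of depth at most $N$ has length less than $(N+1)^r$.*

*Proof.* We first prove the following by induction on $t$.

> If $t$ binds $v$ to $s$, and $\mathsf o(t')=s$ for some $t'>t$, then some $d$-path from $n_t$ to $v$ contains a jump.

By Lemma 10(1), $s\le\kappa(t)$. If $s=\kappa(t)$, then $v=n_{\mathsf p(s+1)}=\mathrm{ptr}(n_{t'})$, and Lemma 10(2) gives $n_t\to_d v$. If $s<\kappa(t)$, then $\mathsf p'(t)$ also binds $v$ to $s$. Apply the induction hypothesis to $\mathsf p'(t)$, and prefix the step from $n_t$ to $n_{\mathsf p'(t)}$.

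Now suppose that $t<t'$ and $\mathsf o(t)=\mathsf o(t')\ge1$. Taking $v=\mathrm{ptr}(n_t)\ne*$, we obtain a $d$-detour. So this cannot happen. The positive times therefore split into *threads*: each thread is linearly ordered by $\sqsubseteq$, starts at a time $x_0$ with $\mathsf o(x_0)=0$, and has at most $N$ elements.

Every $x$ in the thread of $x_0$ satisfies $n_{x_0}\preceq n_x$. Indeed, if $x\ne x_0$, then $\mathrm{ptr}(n_x)=n_y$ for a positive $y\sqsubseteq\mathsf o(x)$, and we use induction.

If a thread starts at $t\ge2$, call the thread of $t-1$ its parent. The parent contains $\mathsf p(t)$, so its starting node is a proper ancestor of $n_t$. Starting nodes point to $*$. The threads thus form a tree with at most $r$ levels, in which every thread has at most $N$ children. The number of positive times is at most $N+N^2+\dots+N^r<(N+1)^r$. ∎

**Theorem 14 (Upper Bound).** *Put $E_0=(N+1)^r$ and $E_{i+1}=(k+1)^{E_i}$. Every run of depth at most $N$ in a pointer tree $V$ has length less than $E_{h(V)}$.*

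*Proof.* Apply Proposition 13 with $d=h(V)$, and then Proposition 12 for $d=h(V)-1,\dots,0$. ∎

Innocence has not been used, so the bound holds for all bounded visible strategies. Putting a dummy move in front of the play exchanges the two players. A debate between two bounded strategies is therefore governed by the *smaller* of their detour levels.

## 6 Zigzags and the Lower Bound

All runs in this section are full.

**Definition 15 (Zigzags).** For $d\ge0$, a *$d$-zigzag* in a run is a sequence of times $1\le z_0<z_1<\dots<z_{d+2}$ such that
$$z_0\sqsubseteq z_1,\qquad z_1\not\sqsubseteq z_2,\qquad z_i\sqsubseteq z_{i+2}\quad(0\le i\le d).$$

So the Opponent-view at $z_0$ has two incomparable continuations, and the play alternates between them.

**Proposition 16 (From Detours to Zigzags).** *If $V$ has a $d$-detour, some full run has a $d$-zigzag.*

*Proof.* We define relations $\triangleright_i$ between the times of a run. The relation $\triangleright_{-1}$ always holds. For $i\ge0$, let $s\triangleright_i m$ mean:

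> whenever the run is continued to a last time $t\sqsupseteq s$, it can be continued further, by zero or more steps, to a last time $t'\sqsupseteq m$ with $t'\triangleright_{i-1}t$.

These relations persist when the run is continued. By induction on $i$, the relation $\triangleright_i$ is transitive, and $s\triangleright_i m$ holds whenever $m\sqsubseteq s$.

Extend the bindings by $\rho_x(n_x)=x$. We claim that, for every time $x$ of every full run,
$$c\preceq n_x\ \text{ and }\ c\Rightarrow_i a\quad\Longrightarrow\quad\rho_x(c)\triangleright_i\rho_x(a).\tag{1}$$
We use induction on $i$, the case $i=-1$ being trivial. By transitivity it suffices to treat one step. Let $y$ be the element of the chain of $x$ with $n_y=c$, so that $y\sqsubseteq\rho_x(c)$. For a pointer step, $\rho_x(a)=\mathsf o(y)\sqsubseteq\rho_x(c)$.

For a jump with witness $j$, let the last time be $t\sqsupseteq\rho_x(c)$. Call $y$, and then keep calling the latest time, choosing at each step the child that leads to $j$. This *descent* ends at a time $t'$ with
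$$n_{t'}=j,\qquad \rho_{t'}(c)=t,\qquad \mathsf o(t')=\rho_x(a).$$
Since $j\Rightarrow_{i-1}c$, the induction hypothesis gives $t'\triangleright_{i-1}t$. This proves (1).

Now take a $d$-detour from $j$. Play the branch from the root to $j$, ending at a time $z_1$, and put $z_0=\mathsf o(z_1)\ge1$. Follow the detour with $x=z_1$, performing a descent at each jump and nothing at each pointer step. We arrive at a time $z_2\sqsupseteq z_0$, and $z_2\triangleright_{d-1}z_1$ by transitivity. The last descent gives $\mathsf o(z_2)<z_1<z_2$, so $z_1\not\sqsubseteq z_2$.

Unfolding $z_2\triangleright_{d-1}z_1$ produces $z_3,\dots,z_{d+2}$. Consecutive times from $z_1$ on are incomparable under $\sqsubseteq$, so the sequence is strictly increasing. ∎

The following game is a variant of Clairambault's reduction of skeletons [6].

**Definition 17 (The Link Game).** Let $d\ge-1$. A *state* of the game $G_d$ is a finite list of *links*. A link is a pair $(i,S)$, where $-1\le i\le d$ and $S$ is a state. Play starts at the empty list. From a state $S$ one may:

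- *mark*: go to $S\cdot(d,S)$;
- *use* a link $(i,S')$ of $S$ with $i\ge0$: go to $S'\cdot(i-1,S)$.

Let $g_d(n)$ be the supremum of the number of moves in plays whose states have length at most $n$.

In a play $S_0,\dots,S_L$, each $S_u$ with $u\ge1$ has the form $S_{e(u)}\cdot(i_u,S_{u-1})$. For a mark, $e(u)=u-1$ and $i_u=d$. Otherwise the link used was created at a step $w\ge1$ among $u-1,e(u-1),e(e(u-1)),\dots$, and then $e(u)=w-1$ and $i_u=i_w-1$.

**Proposition 18 (Doubling).** *We have $g_{-1}(n)=n$, and $g_d(2n+1)\ge2^{g_{d-1}(n)}$ for $d\ge0$ and $n\ge1$. Hence $g_d(2^{d+1}(n+1))\ge2_{d+1}(n)$.*

*Proof.* In $G_{-1}$ one can only mark. Let $S_0,\dots,S_L$, with $L\ge1$, be a play of $G_{d-1}$ whose states have length at most $n$.

An *image up to $t$* is a sequence $T_0,\dots,T_t$ of states of $G_d$ in which $T_0$ is empty and each later $T_u$ is $T_{e(u)}\cdot(i_u+1,T_{u-1})$, followed by at most one extra link. These states have length at most $2n$. If $t<L$, one move from $T_t$ extends the image to $t+1$ with no extra link: mark, or use the link corresponding to the one used in the given play.

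We show by downward induction on $t\ge1$:

> If $T_t$ has no extra link, one can make at least $2^{L-t+1}-1$ moves from $T_t$, through states of length at most $2n+1$, and end at $T_{t-1}$ followed by one link.

For $t=L$, use the link $(i_L+1,T_{L-1})$, whose level is nonnegative.

For $t<L$, extend the image and apply the induction hypothesis. We return to $T_t$ followed by one link. Take this state as the new $T_t$, extend the image again, and apply the hypothesis a second time. Finally use the link $(i_t+1,T_{t-1})$. This takes at least $2(2^{L-t}-1)+1$ moves.

Together with the move from $T_0$ to $T_1$, we obtain $2^L$ moves. ∎

**Proposition 19 (Replay).** *If a full run $R$ of length $T$ has a $d$-zigzag, then for every $n$ there is a full run of depth at most $T(n+2)$ and length at least $g_d(n)$.*

*Proof.* A *copy of $R$ up to $t$* in a run $R'$ is a map $\varphi$ from $\{0,\dots,t\}$ to the times of $R'$, with $\varphi(0)=0$ and the following property. For each $1\le s\le t$ there is a time $\hat s\sqsubseteq\varphi(s)$ with node $n_s$ and bindings $\varphi\circ\rho_s$; moreover $\hat s=\varphi(s)$ unless $s$ is one of the $z_i$. By (R3), $\mathsf o(\hat s)=\varphi(\mathsf o(s))$, so $\varphi$ preserves $\sqsubseteq$. Two operations are available.

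- *Reset.* If $t$ is one of the $z_i$, replace $\varphi(t)$ by any time $\sqsupseteq\varphi(t)$.
- *Extend.* If $\varphi(t)$ is the last time of $R'$ and $1\le t<T$, put $c=\mathsf p(t+1)$, call $\hat c$, and choose the child $n_{t+1}$. This is legal because $\hat c\sqsubseteq\varphi(c)\sqsubseteq\varphi(t)$. The new time extends the copy to $t+1$.

A time created by extension has depth at most $T$ plus the depth of $\varphi(z)$, where $z$ is the nearest zigzag time strictly $\sqsubseteq$-below the time being copied. If there is no such $z$, its depth is at most $T$. For $z_1$ this nearest time is $z_0$. For $z_{i+2}$ it is $z_i$, because the two sides of the zigzag are incomparable.

Let $S_0,\dots,S_L$ be a play of $G_d$ with states of length at most $n$. We build a run with times $x_0<\dots<x_L$ and copies $\varphi_u$. For $u\ge1$, the copy $\varphi_u$ will be defined up to $z_{d+1-i_u}$ and satisfy
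$$\varphi_u(z_{d+1-i_u})=x_u,\quad \varphi_u(z_{d-i_u})=x_{u-1},\quad x_{e(u)}\sqsubseteq x_u,\quad |x_u|\le|x_{e(u)}|+T .$$
Start with $R$ up to $z_0$. Put $x_0=z_0$, and let $\varphi_0$ be the identity.

If move $u$ is a mark, take $\varphi_0$, reset its last value to $x_{u-1}\sqsupseteq x_0$, and extend up to $z_1$.

If move $u$ uses the link created at step $w$, take $\varphi_w$, reset its last value to $x_{u-1}\sqsupseteq x_w$, and extend up to the next zigzag time. That time exists because $i_w\ge0$. We arrive $\sqsubseteq$-above $\varphi_w(z_{d-i_w})=x_{w-1}=x_{e(u)}$.

In both cases let $x_u$ be the last time and $\varphi_u$ the resulting copy. The displayed conditions hold. They give $|x_u|\le T(n+1)$. Every copy sends the zigzag times into $\{x_0,\dots,x_L\}$, so all times have depth at most $T(n+2)$. Each move of $G_d$ has lengthened the run. ∎

## 7 The Exact Height

**Theorem 20 (Exact Height).** *Let $\sigma$ be a bounded innocent strategy and $d\ge0$. The following are equivalent.*

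1. *$V(\sigma)$ has a $d$-detour, that is, $h(\sigma)>d$.*
2. *Some visible play of $\sigma$ has a $d$-zigzag.*
3. *For some $\varepsilon>0$ and all large $N$, $F_\sigma(N)\ge2_{d+1}(\varepsilon N)$.*
4. *There is no $C$ such that $F_\sigma(N)\le2_d(N^C)$ for all large $N$.*

*Proof.* Proposition 16 gives (1)⇒(2). Propositions 18 and 19 give (2)⇒(3), and (3)⇒(4) is clear. If (1) fails, Theorem 14 gives $F_\sigma(N)\le E_{h(\sigma)}\le2_d(N^C)$ for a suitable $C$ and all large $N$. ∎

Together with Proposition 5, this proves the Main Theorem.

**Corollary 21 (Comparison with Backtracking).** *The detour level of a bounded innocent strategy is at most its backtracking level. No unbounded function of the backtracking level and the arena depth, increasing with their minimum, is a lower bound for the height of the tower.*

*Proof.* The Min-Backtracking-Theorem of [1] bounds the interactions of a strategy of level $b$ by $2_b(2K\log K)$, where $K$ bounds the views of both players. By Theorem 20, $h\le b$. For the second claim, take the strategies $\sigma_m$ of Example 7. ∎

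Each $\sigma_m$ has doubly exponential debates, whereas the strategy of Example 6, of backtracking level $3$, has triply exponential ones.

**Corollary 22 (Polynomial Debates).** *For a bounded innocent $\sigma$, the function $F_\sigma$ is polynomially bounded unless there are nodes $j\prec j'$ with $*\ne\mathrm{ptr}(j)\preceq\mathrm{ptr}(j')\prec j$. If there are, it is at least exponential.*

*Proof.* The first jump of a $0$-detour from $j$ has such a witness $j'$. Conversely, $j'$ witnesses $j\to_0\mathrm{ptr}(j')$. Either $\mathrm{ptr}(j')=\mathrm{ptr}(j)$, or $j$ witnesses $\mathrm{ptr}(j')\to_0\mathrm{ptr}(j)$. ∎

## 8 Normal Forms and Herbrand Disjunctions

### 8.1 Simply Typed Terms

Let $M:A_1\to\dots\to A_m\to\iota$ be a closed, $\beta$-normal, $\eta$-long term without constants, over the base type $\iota$. Its view tree consists of a root and the variable occurrences of $M$. The children of an occurrence are the head variables of its arguments. An occurrence points to the one whose argument begins with its binder, or to the root if it is bound by the outermost abstractions. Write $h(M)$ for the detour level of this tree.

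**Theorem 23 (Exact Growth of Normal Forms).** *Let $t_1,\dots,t_m$ range over closed, $\beta$-normal, $\eta$-long terms of height at most $N$, built with constants $e:\iota$ and $+:\iota\to\iota\to\iota$. For some $\varepsilon,C>0$ and all large $N$, the largest normal form of $M\,t_1\cdots t_m$ has size between $2_{h(M)+1}(\varepsilon\sqrt N)$ and $2_{h(M)+1}(N^C)$.*

*Proof.* We use the correspondence of Danos, Herbelin and Regnier [8]. The successive head occurrences in linear head reduction, taken alternately from $M$ and from its arguments, form a visible play whose views are paths in the syntax trees. At a constant $+$, the computation may proceed into either argument, and these computations give the branches of the normal form.

Each branch thus gives a run of depth at most $N+1$, with at most $N$ constants met after each Player move. Theorem 14 bounds the height of the normal form, and one more exponential bounds its size.

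For the lower bound, let $\Gamma$ be a list of variables. Put $U_0^\Gamma=e$ and $U_{n+1}^\Gamma=S+S$, where
$$S=e+\sum_{y\in\Gamma}y\,(\lambda\bar z_1.U_n^{\Gamma,\bar z_1})\cdots(\lambda\bar z_l.U_n^{\Gamma,\bar z_l})$$
and the arguments are dictated by the type of $y$. Take $t_i=\lambda\bar z.U_n^{\bar z}$, which has height $O(n^2)$.

These terms offer every possible call, so every full run of depth at most $n$ is followed along some branch. A run of length $L$ meets $L$ sums of the form $S+S$, so the normal form has at least $2^L$ leaves. If $h(M)\ge1$, apply Theorem 20. If $h(M)=0$, it is enough to take arguments whose bodies are complete binary trees of constants. ∎

### 8.2 First-Order Proofs with Cuts

Consider the one-sided sequent calculus for formulas in negation normal form, without equality. A sequent is an axiom if the disjunction of its quantifier-free members is a tautology. The rules are cut and the usual rules for $\vee,\wedge,\exists,\forall$, applied to formulas that contain a quantifier. The $\vee$-rule adds one disjunct. Premises retain the principal formula, so contraction is built in. Eigenvariables are pairwise distinct, and other free variables are treated as constants.

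A proof $\pi$ is itself a pointer tree. Its nodes are its inferences, with a root added below the last one. An inference points to the inference that introduced its principal formula as an auxiliary formula. Cuts and inferences on the end formula point to the root. Write $h(\pi)$ for the detour level.

**Theorem 24 (Herbrand Bound).** *Let $\pi$ prove a sentence $\exists\bar x\,B$, with $\bar x$ nonempty and $B$ quantifier-free. Suppose that this sentence and all cut-formulas have nesting depth at most $\delta$. Define $E_i$ as in Theorem 14, with $N=2\delta+1$. Then some disjunction of at most $k\cdot2^{E_{h(\pi)}}$ ground instances of $B$ is a tautology.*

*Proof.* Fix a truth valuation of the ground atoms. We construct a full run, starting at the last inference, in which each time carries a ground substitution for the eigenvariables introduced below its node.

An *offer* consists of a time $c$, a premise of the inference $n_c$ and, if $n_c$ is a $\forall$-rule, a ground term for its eigenvariable. It offers the resulting ground instance of the auxiliary formula. Opponent *takes* it by calling $c$ and passing to the inference that derives that premise. The run stops if the premise is an axiom.

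After an inference on the end formula or on one of its instances, Opponent takes the only premise at once.

After a cut, Opponent holds offers of two dual formulas, and plays copycat between them as in [7]:

- If they are quantifier-free, he takes the offer of the false one. No later inference points to it.
- Otherwise, let $A$ be the one that begins with $\vee$ or $\exists$. He takes the offer of $A$. Whenever an inference is later applied to this occurrence, he obtains an offer of a component $A'$, and responds by taking the offer of $\neg A$. Whenever an inference is applied to that occurrence of $\neg A$, he obtains an offer of $\neg A'$ by choosing the matching premise or term. He now holds offers of two dual formulas again, and repeats.

By (R3), an inference applied to an offered occurrence returns to the time at which that offer was taken. So all the offers needed lie in Opponent's current view. Each decomposition adds $2$ to the depth, so the run has depth at most $2\delta+1$. By Theorem 14, it reaches an axiom after fewer than $E=E_{h(\pi)}$ steps.

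In that axiom, every quantifier-free formula coming from a cut is false. Hence one of its at most $k$ instances of $B$ is true.

The run depends on the valuation only through at most $E$ successive true-or-false questions. So there are at most $2^E$ different runs. Every valuation satisfies one of the at most $k\cdot2^E$ instances they produce. ∎

The cut-formulas enter this bound only through the number $N$ at the top of the tower. The height depends only on the pointers of the proof. The bound complements those based on quantifier alternations [9, 12], and for a given proof one may use whichever is smaller.

**Concluding remarks.** The Main Theorem fixes the number of exponentials, but not the degree of the polynomial above them. The opponents of Section 6 are visible and bounded, as in [1], but they may consult the history of the play; in Theorem 23 the constant $+$ supplies their choices. Against deterministic innocent opponents our upper bound holds, but we do not claim that it is always attained. Theorem 24 is also an upper bound only, since a formula may have a much shorter Herbrand disjunction than the one its proof computes. Finally, Buss and Pudlák [4] show that minimal winning trees in Herbrand games can be arbitrarily complex. It would be interesting to know the least detour level needed to prove a given formula.
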